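# Optimal capacity and dynamic inventory control in large-scale assembly systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A manufacturer that assembles products from many components must choose a capacity for each production line and decide, at every moment, which lines should run. For Brownian systems, this problem has been solved asymptotically for one product, identical components and constant base-stock levels. We optimize over all non-anticipating policies, with heterogeneous components and several products. Up to an error that vanishes per component, the optimal cost is an explicit extreme-value term plus the value of the stochastic program for an *uncapacitated* system with deterministic lead times. The lead time of a component is its capacity cost divided by its holding cost. For one product, a moving average of Rosling's policy attains this cost. For identical components we also determine the next term, including its constant, and show that exponential smoothing of demand attains it. Constant base-stock policies do not.

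## 1. Introduction

A lithography machine or an aircraft cannot be completed until the last of several thousand parts has arrived. Each part comes from a line whose output fluctuates, so at almost any moment some line is far behind schedule. The manufacturer can buy spare capacity, carry stock, and coordinate the lines over time. How should these three instruments be combined?

Meijer et al. (2024) made the first two tractable by letting the number of components $N$ grow. They study one product with identical components, where every line refills a constant base-stock level. Within that class they find a rule with relative error $o(1/\sqrt{\log N})$. They identify symmetry as a shortcoming of their analysis. Their work also leaves open whether the class contains a good policy. The unrestricted problem is a control problem in $N$ dimensions, in which the target for each component can depend on the stock of all others (Benjaafar and ElHafsi 2006).

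In this paper we solve the unrestricted problem asymptotically, without symmetry and for several products.

***Capacity as a lead time.*** Let component $i$ have capacity cost $c_i$, holding cost $h_i$ and production variance $\sigma_i^2$, and let $H=\sum_i h_i$. Theorem 4.1 shows that the optimal cost over all capacities and all policies is

$$F^*=\sum_{i=1}^N\sigma_i\sqrt{2c_ih_i\log(H/h_i)}+V\Big(\frac{c_1}{h_1},\dots,\frac{c_N}{h_N}\Big)+o(H)$$

as $\max_i h_i/H\to0$. The first term is the price of unreliable production. The second is the price of uncertain demand: $V(\ell)$ is the value of the stochastic program for an assemble-to-order system with unlimited capacity and deterministic lead times $\ell_i$. The capacities that attain this cost are given in closed form.

***A single product.*** With one product, $V$ is computed by the Clark–Scarf recursion. Theorem 5.2 gives an explicit policy that, with balanced costs, is within $H(\log N)^{-1/4+o(1)}$ of optimal for components of comparable value. The theorem also covers very small and very large backorder costs.

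***Leveling demand.*** For identical components, Theorem 5.3 gives

$$F^*=N\sqrt{ch}\,\bigg[\sigma\sqrt{2\log N}+\sigma_A\eta+(1+o(1))\frac{\sigma_A^{3/2}\eta^{1/2}}{\sigma^{1/2}(2\log N)^{1/4}}\bigg].$$

Here $\sigma_A^2$ is the demand variance and $\eta$ is the newsvendor constant. All three terms are attained by producing against exponentially smoothed demand, at an explicit smoothing rate.

***New insights.*** Our policies use no information on the output of other lines. It is enough for each line to see its own stock and the history of demand. However, the lines should not simply replace what is demanded. Constant base-stock levels lose order $N$ when the ratios $c_i/h_i$ differ. They lose at least order $N(\log N)^{-1/6}$ even when all components are identical.

***Overview.*** Section 2 discusses related work. Section 3 defines the model and gives a lower bound for every $N$. Section 4 treats general systems, Section 5 a single product, and Section 6 constant base-stock policies. Section 7 concludes, and Appendix A contains the proofs.

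## 2. Literature Review

Bradley and Glynn (2002) optimize capacity and inventory jointly in a Brownian model of one item. The closest work to ours is Meijer et al. (2024), whose model we extend. Their limit theorem rests on the observation that the longest queue builds up over a nearly deterministic time. We show that this time acts as a lead time against every control. Schol et al. (2022, 2023) obtain tail asymptotics for the longest queue and extend the limit theorem to general service times and to server classes. They do not consider control.

For capacitated assembly, Benjaafar and ElHafsi (2006) prove in a Markovian model that state-dependent base-stock policies are optimal. Glasserman and Wang (1998) analyze base-stock policies at high service levels. Plambeck and Ward (2006) and Plambeck (2008) obtain asymptotically optimal controls as the demand volume grows, with a fixed number of components. We are not aware of an earlier result that optimizes over all policies as the number of components grows.

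More is known for unlimited capacity and deterministic lead times. Rosling (1989) reduces the single-product problem to the serial system of Clark and Scarf (1960); see also Chen and Zheng (1994). For several products, Reiman and Wang (2012) bound the cost by a multistage stochastic program, and Reiman et al. (2023) prove that the bound is asymptotically attained for long lead times. Our $V$ is the Brownian version of their program. Our contribution is that it also governs large capacitated systems, in which no lead times are given.

Linear smoothing rules are classical (Graves 1986), and Boute et al. (2007) show that smoothing orders shortens the lead time of a production queue. These papers fix the form of the rule, whereas we prove asymptotic optimality against all policies.

Three devices in our proofs are borrowed: the exponential race (or Gumbel-max) construction, the covering of a curved boundary by straight lines (see Howard et al. 2021), and the use of hindsight in lower bounds, in the spirit of Brown et al. (2010).

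## 3. Model and preliminaries

***Model.*** There are $d$ products and $N$ components. One unit of product $j$ uses $a_{ij}$ units of component $i$, and $a_i=(a_{ij})_j\in\mathbb Z_+^d\setminus\{0\}$.

The production shortfall of line $i$ is a Brownian motion $W_i$ with variance $\sigma_i^2>0$. Centered cumulative demand is a $d$-dimensional Brownian motion $W_A$ with covariance matrix $\Sigma$. These processes are independent, have mean zero, and are defined for all real times. We write $A_i=a_i\cdot W_A$ and $W(s,t)=W(t)-W(s)$.

The manager's information is a filtration $(\mathcal F_t)$. All increments before $t$ are $\mathcal F_t$-measurable, and those after $t$ are jointly independent of $\mathcal F_t$. The increments of $W_A$ before $t$ generate $\mathcal G_t$, and $\mathcal G=\mathcal G_\infty$. For vectors, $|\cdot|$ is the $\ell_1$-norm and $\mathbf 1$ is the vector of ones. The standard normal density and distribution function are $\phi$ and $\Phi$.

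**Definition 3.1.** A policy $\pi$ consists of net capacities $\beta_i\ge0$ and adapted net inventories

$$X_i(t)=X_i(0)+\beta_it-W_i(0,t)-A_i(0,t)-U_i(t),\qquad t\ge0.$$

The unused capacity $U_i$ is nondecreasing and right-continuous with $U_i(0)=0$. The variables $X_i(0)$ and $U_i(t)$ are integrable.

Every policy satisfies, for $0\le u\le t$,

$$X_i(t)\le X_i(t-u)+\beta_iu-W_i(t-u,t)-A_i(t-u,t).\tag{1}$$

***Cost function.*** The capacity, holding and backorder costs $c_i,h_i,b_j$ are positive. If $B\in\mathbb R_+^d$ is the backlog, the stock on hand of component $i$ is $X_i+a_i\cdot B\ge0$. Costs then accrue at rate $\sum_ih_i(X_i+a_i\cdot B)+b\cdot B$.

As in the heavy-traffic limit of Plambeck and Ward (2006), backlog can be shifted between products instantly. The cost rate is therefore $h\cdot X+\varphi(X)$, where

$$\varphi(x)=\min\Big\{\sum_jK_jB_j:\ B\ge0,\ x_i+a_i\cdot B\ge0\text{ for all }i\Big\},\qquad K_j=b_j+\sum_ih_ia_{ij}.$$

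Put $H=\sum_ih_i$ and $K=\sum_jK_j\ge H$. The function $\varphi$ is nonnegative, convex, nonincreasing and positively homogeneous. It satisfies

$$\varphi(x-r\mathbf 1)\le\varphi(x)+Kr\quad(r\ge0),\qquad |x|+\varphi(x)\le C_0\,(h\cdot x+\varphi(x)),\tag{2}$$

where $C_0$ depends on the instance. For the first inequality, add $r\mathbf 1$ to $B$. For the second, note that the cost rate bounds a positive multiple of $|B|$ and of each $x_i+a_i\cdot B$.

**Definition 3.2.** The cost of a policy and the optimal cost are

$$F(\pi)=\sum_ic_i\beta_i+\liminf_{T\to\infty}\frac1T\int_0^T\mathbb E[h\cdot X(t)+\varphi(X(t))]\,dt,\qquad F^*=\inf_\pi F(\pi).$$

Meijer et al. (2024) consider $d=1$, $a_i=1$, $c_i=1$, identical components, and $X_i$ reflected at a constant level.

***Notation and assumptions.*** Throughout,

$$\ell_i=\frac{c_i}{h_i},\quad \nu_i=\sigma_i\sqrt{\ell_i},\quad\lambda_i=\sqrt{2\log\frac H{h_i}},\quad L=\log\frac H{\max_ih_i},\quad\lambda=\sqrt{2L},$$

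and $g=\log(K/H)$, $\Gamma=g+\log L$. For identical components, $L=\log N$.

**Assumption 3.3.** For a constant $M\ge1$, we have $d,\ a_{ij},\ \operatorname{tr}\Sigma\le M$ and $\sigma_i,\ell_i\in[1/M,M]$. Moreover, $L$ exceeds a sufficiently large constant depending on $M$.

The holding costs may differ by arbitrary factors. Below, $C$ denotes positive constants that depend only on $M$ and may change from line to line.

### 3.1. Preliminary results

**Definition 3.4.** For lead times $u\in(0,\infty)^N$, let

$$V(u)=\inf_y\Big\{\sum_ih_i\,\mathbb Ey_i+\mathbb E\,\varphi\big((y_i-A_i(-u_i,0))_i\big)\Big\},$$

where $y$ is feasible if each $y_i$ is integrable and $\mathcal G_{-u_i}$-measurable.

Thus the position $y_i$ is chosen $u_i$ time units before it is needed, knowing the demand so far.

**Lemma 3.5.** $V$ is nonnegative and nondecreasing, and $V(ru)=\sqrt r\,V(u)$ for $r>0$. Under Assumption 3.3, $V(u)\le CH\sqrt{1+g}$ whenever all $u_i\le M+1$.

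For real $n\ge1$, let $\mu(n)$ be the mean of the distribution $\Phi^n$. It is nondecreasing and $\mu(1)=0$. By Cramér (1946, §28.6) for integer $n$, and by monotonicity in between,

$$\mu(n)=\sqrt{2\log n}+O\big(\log\log n/\sqrt{\log n}\big).\tag{3}$$

The next bound holds for every $N$ and does not need Assumption 3.3.

**Theorem 3.6 (Lower bound).** Partition the components into groups on which $a_i$ is constant. Let $u_i>0$ be constant on each group, and let $H_i$ be the total holding cost of the group containing $i$. Then every policy satisfies

$$F(\pi)\ge\sum_i(c_i-h_iu_i)\beta_i+\sum_ih_i\sigma_i\sqrt{u_i}\,\mu(H_i/h_i)+V(u).$$

At $u_i=\ell_i$ the capacities cancel, so a single bound covers all capacities and all controls.

## 4. The general model: capacity as a lead time

### 4.1. Solution and convergence of the minimization problem

Define

$$\hat F=\sum_ih_i\nu_i\lambda_i+V(\ell),\qquad\hat\beta_i=\frac{\sigma_i\lambda_i}{2\sqrt{\ell_i}}.$$

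**Theorem 4.1 (Lead-time equivalence).** Suppose that Assumption 3.3 holds and that $b_j/H\in[1/M,M]$ for all $j$. Then

$$-CH\frac{\log L}{\sqrt L}\le F^*-\hat F\le CHL^{-1/10}.$$

The upper bound is attained by a stationary policy with capacities $\hat\beta_i$, in which each line observes only the demand and its own net inventory.

The following heuristic explains the result. Over a window of length $u$, the unluckiest of many similar lines falls behind by about $\sigma\lambda\sqrt u-\beta u$. This function has a sharp maximum at $u=(\sigma\lambda/2\beta)^2$. What can be assembled now is therefore determined by what was released $u$ time units ago. An extra unit of capacity costs $c$ and saves $u$ units of stock, worth $hu$. At the optimum, $u=c/h$.

The theorem also applies when the capacities are given. Choose $\ell_i$ so that $\hat\beta_i$ is the given capacity and set $c_i=h_i\ell_i$. If Assumption 3.3 holds in suitable units, the same policy is then nearly optimal for the control problem alone.

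The proof consists of four lemmas, all under Assumption 3.3. The first is the lower bound.

**Lemma 4.2.** If $\Gamma\le L$, then $F^*\ge\hat F-CH\log L/\sqrt L$.

### 4.2. Construction of the policy

**Definition 4.3.** Let $Y_i(t)$ be continuous, integrable processes, each a fixed functional of the demand increments before $t$. Put

$$I_i=\frac{\nu_i\lambda_i}2+\frac{\nu_i}{\lambda_i}\big(2g+2\log(3\lambda_i)+1\big).$$

The target policy $\pi_Y$ uses capacities $\hat\beta_i$, and idles line $i$ just enough to keep $X_i\le I_i+Y_i$. In steady state,

$$X_i(t)=\inf_{u\ge0}\big[I_i+Y_i(t-u)+\hat\beta_iu-W_i(t-u,t)-A_i(t-u,t)\big].$$

The next lemma removes the production noise. Let $p(u)=\frac12(\sqrt u-1)^2$ on $[\frac14,4]$, extended to $[0,\infty)$ by its tangents at the endpoints. A direct check gives

$$p(1+v)\ge\tfrac1{18}\min(v^2,|v|).\tag{4}$$

**Lemma 4.4.** Suppose that the variables

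$$\tilde X_i=\inf_{u\ge0}\big[Y_i(-u)-A_i(-u,0)+\nu_i\lambda_i\,p(u/\ell_i)\big]$$

are integrable. Then $\pi_Y$ is a policy, and

$$F(\pi_Y)\le\sum_ih_i\nu_i\lambda_i+\sum_ih_i\,\mathbb EY_i(0)+\mathbb E\varphi(\tilde X)+CH\Gamma/\lambda.$$

If the infimum were attained at $u=\ell_i$, the two middle terms would be the objective of $V(\ell)$. Rough targets move the minimizer and add cost, so we smooth them.

Take $\tau\in(0,1]$, a margin $\Delta\ge0$, and a feasible $y$ for $V(\ell+\tau\mathbf 1)$ with objective value $v_y$. Let $y_i(t)$ be the same functional of the time-shifted demand, normalized by $y_i(-\ell_i-\tau)=y_i$. Define

$$O_i(t)=A_i(t)+y_i(t),\qquad\bar O_i(t)=\frac1\tau\int_0^\tau O_i(t-s)\,ds,\qquad Y_i=\bar O_i-A_i+\Delta.\tag{5}$$

Here $O_i$ represents centered cumulative orders and $\bar O_i$ is their moving average.

**Lemma 4.5.** Suppose that, for a constant $r_0\ge0$ and all $i,t,t'$,

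$$|O_i(t)-O_i(t')|\le r_0+M\max_{0\le e\le M}|W_A(t-e,t'-e)|.\tag{6}$$

Then the targets (5) satisfy

$$F(\pi_Y)\le\sum_ih_i\nu_i\lambda_i+v_y+CH\Gamma/\lambda+H\Delta+K\,\mathbb E\big(q(r_0/\tau+\omega)-\Delta\big)^+.$$

Here $q(x)=C(x^2/\lambda+x^4/\lambda^3)$, and $\omega\ge0$ is a random variable with $\mathbb P(\omega^2>s)\le C\tau^{-1}e^{-\tau s/C}$.

To verify (6) for several products, we use bounded solutions.

**Lemma 4.6.** Suppose that $b_j/H\in[1/M,M]$, $u_i\le M+1$ and $r\ge C$. Then $V(u)$ has a feasible solution with all $|y_i|\le Mr$ and objective value at most $V(u)+CH/r$.

## 5. A single product

Let $d=1$, $a_i=1$ and $\Sigma=\sigma_A^2$. Then $K=H+b$ and $\varphi(x)=K\max_i(-x_i)^+$.

### 5.1. Solution and convergence of the minimization problem

Number the components so that $\ell_1\le\dots\le\ell_N$. For $u_0=0<u_1\le\dots\le u_N$, put $\bar G_0(x)=K(-x)^+$ and

$$G_i(y)=h_iy+\mathbb E\bar G_{i-1}\big(y-W_A(-u_i,-u_{i-1})\big),\quad S_i\in\arg\min G_i,\quad\bar G_i(x)=G_i(\min(x,S_i)).$$

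The following lemma is the Clark–Scarf–Rosling solution in our notation.

**Lemma 5.1.** $V(u)=G_N(S_N)$, and this value is attained by $y_i=\min_{j\ge i}[S_j-W_A(-u_j,-u_i)]$.

**Theorem 5.2 (Order bound).** Suppose that Assumption 3.3 holds, and let $b>0$ be such that $\Gamma\le L$. Put $\tau=(\Gamma/L)^{1/4}$, and let $S_j$ be the levels for $u=\ell+\tau\mathbf 1$. Let $\Delta=C_1\Gamma^{3/4}L^{-1/4}$ for a sufficiently large $C_1=C_1(M)$, and

$$Y_i(t)=\frac1\tau\int_0^\tau\min_{j\ge i}\big[S_j-W_A(t-s-\ell_j+\ell_i,\,t)\big]\,ds+\Delta.$$

Then

$$\hat F-CH\frac{\log L}{\sqrt L}\le F^*\le F(\pi_Y)\le\hat F+CH\,\Gamma^{3/4}L^{-1/4}.$$

In the terminology of Meijer et al. (2024), the error is $o(H)$ uniformly over the efficiency-driven and balanced regimes, where $g$ is bounded.

In the quality-driven regime $g\to\infty$, with $\sigma_A>0$ fixed, $V(\ell)$ has order $H\sqrt g$. This follows from Lemma 3.5 and comparison with equal lead times. The error is then $o(V(\ell))$ whenever $g=o(L)$.

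### 5.2. Identical components

Let $c_i=c$, $h_i=h$, $\sigma_i=\sigma$, $\sigma_A>0$ and $\gamma=Nh/(Nh+b)\in(0,1)$ be fixed as $N\to\infty$. Put $\ell=c/h$, $z=\Phi^{-1}(1-\gamma)$ and $\eta=\phi(z)/\gamma$. Policies need not be symmetric.

**Theorem 5.3 (Sharp expansion).** With $\lambda=\sqrt{2\log N}$,

$$F^*=N\sqrt{ch}\,\bigg[\sigma\lambda+\sigma_A\eta+(1+o(1))\,\sigma_A^{3/2}\sqrt{\frac\eta{\sigma\lambda}}\bigg].$$

The same expansion holds for the target policy with

$$Y_i(t)=\sigma_A\sqrt\ell\,z-\int_{-\infty}^te^{-\rho(t-s)}\,dW_A(s),\qquad\rho=\frac1{2\ell}\sqrt{\frac{\eta\sigma\lambda}{\sigma_A}}.$$

Under this policy, cumulative orders are a constant plus the exponential moving average of centered cumulative demand. The theorem also shows that the exponent $1/4$ in Theorem 5.2 cannot be improved.

Heuristically, the rate $\rho$ balances two losses. Slow smoothing lets the stock drift away from its newsvendor level, which costs order $1/\rho$ per component. Fast smoothing passes bursts of demand to the slowest line, which costs order $\rho/\lambda$.

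## 6. Analyzing constant base-stock policies

Consider one product with $\sigma_A>0$ and $b/N$ fixed. The components form finitely many classes with fixed parameters and fixed proportions. Let $F^{BS}$ be the least steady-state cost when each class uses one capacity and one constant base-stock level. These are the policies of Meijer et al. (2024), including those in their discussion of asymmetric systems.

**Proposition 6.1.** There is a constant $\epsilon_0>0$ such that the following holds for all large $N$.

1. If the classes do not all have the same ratio $c_i/h_i$, then $F^{BS}-F^*\ge\epsilon_0N$.
2. If there is one class, then $F^{BS}-F^*\ge\epsilon_0N(\log N)^{-1/6}$.

For one class, Meijer et al. (2024) show that $F^{BS}$ equals the first two terms of Theorem 5.3 up to $o(N)$. Their rule is therefore within $o(N)$ of the optimum over all policies. By part 1, this property fails for constant levels once the ratios differ.

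The scale in part 2 reflects the cube-root behavior of Brownian motion near the peak of a parabola (Daniels and Skyrme 1985).

## 7. Conclusions

We reduced the joint capacity and control problem for a large assembly system to an inventory problem with deterministic lead times $c_i/h_i$. For one product, the reduction yields an explicit policy. For identical components, it yields three terms of the optimal cost and the best rate at which to level demand.

Several limitations remain. The model is Brownian. The errors decay only as powers of $\log N$, and we have not tested the policies numerically; Theorem 3.6 provides a benchmark for such tests. For several products, $V$ can be hard to compute, and we do not expect the exponent $1/10$ to be sharp. We have not determined the third term for heterogeneous components, or the second term when $b/H$ grows as a power of $N$.

## Appendix A. Proofs

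We use two standard facts about a standard Brownian motion $W$. First, for $m>0$, the variable $\sup_{u\ge0}(W(u)-mu)$ is exponential with rate $2m$. Second,

$$\mathbb P\Big(\sup_{s\in\mathbb R}\frac{|W(0,s)|}{(1+|s|)^{3/4}}>x\Big)\le Ce^{-x^2/C}.\tag{7}$$

Indeed, this supremum is almost surely finite, and an almost surely finite supremum of a centered Gaussian process has a Gaussian tail (Adler and Taylor 2007, Theorem 2.1.1). Under Assumption 3.3, (7) also holds for $W_A$.

### A.1. Proofs of Section 3

*Proof of Lemma 3.5.* The objective is the expected cost rate at the vector $(y_i-A_i(-u_i,0))_i$, so it is nonnegative.

If $u\le u'$ and $y'$ is feasible for $u'$, then $y_i=y_i'-A_i(-u_i',-u_i)$ is feasible for $u$ with the same value. This gives monotonicity. Brownian scaling and the homogeneity of $\varphi$ give the scaling identity.

Finally, take all $y_i=r$. By (2), the objective is at most

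$$Hr+K\,\mathbb E\Big(M\sup_{0\le s\le M+1}|W_A(-s,0)|-r\Big)^+.$$

By (7), the choice $r=C\sqrt{1+g}$ makes the second term at most $CKe^{-g}=CH$. ∎

The next lemma allows us to evaluate different cost terms at shifted times.

**Lemma A.1.** Fix a policy and constants $v$ and $m>0$. Suppose that for all large $T$ there are intervals with $[m,T-m]\subset\mathcal T_i\subset[0,T]$, $0\le i\le N$, such that

$$\sum_{i\ge1}h_i\int_{\mathcal T_i}\mathbb EX_i(t)\,dt+\int_{\mathcal T_0}\mathbb E\varphi(X(t))\,dt\ge vT-O(1).$$

Then $F(\pi)\ge\sum_ic_i\beta_i+v$.

*Proof.* Let $\mathcal C(T)$ be the expected holding and backorder cost on $[0,T]$, which is nondecreasing in $T$. By (2), there is a constant $C'$ such that

$$\mathcal C(T)+C'\big(\mathcal C(T)-\mathcal C(T-m)\big)\ge vT-O(1).$$

Average this inequality over $T,T-m,\dots,T-(n-1)m$, with $n=\lfloor\sqrt T\rfloor$. The differences telescope, and we obtain $(1+C'/n)\,\mathcal C(T)\ge vT-O(\sqrt T)$. ∎

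*Proof of Theorem 3.6.* Fix $t\ge\max_iu_i$ and a group $G$ with lead time $u_G$. For $i\in G$, put

$$w_i=h_i/H_i,\qquad\xi_i=\frac{W_i(t-u_G,t)}{\sigma_i\sqrt{u_G}}.$$

The variables $-\log\Phi(\xi_i)/w_i$ are independent and exponential, with rates $w_i$ that sum to one. Let $J_G$ be the index of the smallest. Then $\mathbb P(J_G=i)=w_i$, and the minimum is a unit exponential independent of $J_G$. Hence, given $J_G=i$, the variable $\xi_i$ has distribution $\Phi^{1/w_i}$ and mean $\mu(1/w_i)$.

The variables $(\xi_i)_{i\in G}$ are independent of $\mathcal F_{t-u_G}\vee\mathcal G$. By (1), for every $k\in G$,

$$\mathbb E[X_{J_G}(t)\mid\mathcal G]\le y_G-A_k(t-u_G,t),$$

where

$$y_G=\sum_{i\in G}w_i\Big(\mathbb E[X_i(t-u_G)\mid\mathcal G]+\beta_iu_G-\sigma_i\sqrt{u_G}\,\mu(1/w_i)\Big).$$

Future demand is independent of $\mathcal F_{t-u_G}$, so $y_G$ is $\mathcal G_{t-u_G}$-measurable.

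For each group $G$, replace all coordinates of $X(t)$ in $G$ by $X_{J_G}(t)$. This only removes constraints in the definition of $\varphi$, so it cannot increase $\varphi$. Write $G(i)$ for the group of $i$. Conditional Jensen, monotonicity and Definition 3.4 now give

$$\mathbb E\varphi(X(t))\ge\mathbb E\varphi\big((y_{G(i)}-A_i(t-u_i,t))_i\big)\ge V(u)-\sum_ih_i\,\mathbb Ey_{G(i)}.$$

Substituting $y_G$, we obtain

$$\sum_ih_i\,\mathbb EX_i(t-u_i)+\mathbb E\varphi(X(t))\ge V(u)+\sum_ih_i\big(\sigma_i\sqrt{u_i}\,\mu(H_i/h_i)-\beta_iu_i\big).$$

Integrate over $t$ and apply Lemma A.1. ∎

### A.2. Proofs of Section 4

*Proof of Lemma 4.2.* Give component $i$ the level $k$ for which $2^{k-1}<\lambda_i\le2^k$. Let $u_i$ be the largest integer power of $1+4^{-k}$ that does not exceed $\ell_i$. Then

$$\ell_i/(1+\lambda_i^{-2})\le u_i\le\ell_i.$$

Group together the components with the same $k$, $u_i$ and $a_i$. There are at most $C4^k$ groups at level $k$.

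Call such a group light if its total holding cost is below $16^{-k}H$. The light groups contribute at most

$$C\sum_{2^k\ge\lambda}4^k\,16^{-k}H\,2^k\le CH/\lambda$$

to $\sum_ih_i\nu_i\lambda_i$. In every other group, $H_i/h_i\ge e^{\lambda_i^2/2}(2\lambda_i)^{-4}$. For these components, (3) gives

$$\sigma_i\sqrt{u_i}\,\mu(H_i/h_i)\ge\nu_i\lambda_i-C\frac{\log\lambda_i}{\lambda_i}\ge\nu_i\lambda_i-C\frac{\log\lambda}\lambda.$$

By Lemma 3.5 and $\Gamma\le L$,

$$V(u)\ge(1+\lambda^{-2})^{-1/2}V(\ell)\ge V(\ell)-CH/\lambda.$$

Since $c_i-h_iu_i\ge0$ and $\mu\ge0$, Theorem 3.6 completes the proof. ∎

**Lemma A.2.** Let $W$ be a standard Brownian motion and $\Lambda\ge2$. There is a random variable $R\ge0$ with $\mathbb P(R>x)\le3\Lambda e^{-\Lambda^2/2-x}$ for $x\ge0$, such that

$$W(u)-\frac\Lambda2u\le\frac\Lambda2-\Lambda p(u)+\frac{2R+1}\Lambda\qquad\text{for all }u\ge0.$$

*Proof.* Take a grid in $[\frac12,2]$ that contains both endpoints, has mesh at most $1/\Lambda$, and has at most $3\Lambda$ points. For each grid point $w$, put

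$$E_w=\frac\Lambda w\sup_{u\ge0}\Big(W(u)-\frac{\Lambda u}{2w}\Big)-\frac{\Lambda^2}2.$$

Then $\mathbb P(E_w>x)=e^{-\Lambda^2/2-x}$, so $R=\max_wE_w^+$ has the stated tail. For all $u$ and $w$,

$$W(u)\le\Lambda\Big(\frac u{2w}+\frac w2\Big)+\frac{2R}\Lambda.$$

The bracket equals $\sqrt u+(\sqrt u-w)^2/(2w)$. Its minimum over $w\in[\frac12,2]$ is $\frac{u+1}2-p(u)$. Restricting $w$ to the grid increases this minimum by at most $\Lambda^{-2}$. ∎

*Proof of Lemma 4.4.* Apply Lemma A.2 with $\Lambda=\lambda_i$ to the process $u\mapsto W_i(-\ell_iu,0)/\nu_i$, and call the resulting variable $R_i$. Put

$$\Xi=\sum_i\frac{2\nu_i}{\lambda_i}\big(R_i-g-\log(3\lambda_i)\big)^+.$$

By the definitions of $I_i$ and $\hat\beta_i$, for all $i$ and $u\ge0$,

$$W_i(-u,0)-\hat\beta_iu\le I_i-\nu_i\lambda_i\,p(u/\ell_i)+\Xi.$$

Consequently,

$$\tilde X_i-\Xi\le X_i(0)\le I_i+Y_i(0).$$

Since $e^{-\lambda_i^2/2}=h_i/H$ and $Ke^{-g}=H$, the tail bound for $R_i$ gives

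$$K\,\mathbb E\Xi\le\sum_i2h_i\nu_i/\lambda_i.$$

In particular, $X_i(0)$ is integrable. The process $X_i(t)-\hat\beta_it+W_i(t)+A_i(t)$ is the running infimum of a continuous process, so it is continuous and nonincreasing. Thus $\pi_Y$ is a stationary policy. By (2),

$$F(\pi_Y)\le\sum_i(c_i\hat\beta_i+h_iI_i)+\sum_ih_i\,\mathbb EY_i(0)+\mathbb E\varphi(\tilde X)+K\,\mathbb E\Xi.$$

Finally, $c_i\hat\beta_i+h_iI_i\le h_i\nu_i\lambda_i+Ch_i\Gamma/\lambda$. ∎

*Proof of Lemma 4.5.* We first control the roughness of $\bar O_i$. Define

$$\omega=M\sup\Big\{\frac{|W_A(s,s')|}{\tau^{1/4}|s-s'|^{3/4}}:\ s\in[-2M-1,0],\ |s-s'|\ge\tau\Big\}.$$

Choose at most $C/\tau$ points $s_k$ such that every $s\in[-2M-1,0]$ is within $\tau$ of one of them. Let

$$\omega_k=\sup_{x\in\mathbb R}\frac{|W_A(s_k,s_k+x)|}{(\tau+|x|)^{3/4}}.$$

The triangle inequality gives $\omega\le4M\tau^{-1/4}\max_k\omega_k$. By scaling, $\tau^{1/4}\omega_k$ satisfies (7). A union bound yields the stated tail of $\omega$.

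Write $v=u-\ell_i$ for $u\ge0$. We have the two representations

$$\bar O_i(-\ell_i)-\bar O_i(-u)=\frac1\tau\int_{-u}^{-\ell_i}\big(O_i(s)-O_i(s-\tau)\big)\,ds=\frac1\tau\int_0^\tau\big(O_i(-\ell_i-s)-O_i(-u-s)\big)\,ds.$$

Apply (6) to the first when $|v|\le\tau$, and to the second when $|v|>\tau$. The resulting bounds are $|v|(r_0/\tau+\omega)$ and $r_0+\omega\tau^{1/4}|v|^{3/4}$. In both cases, with $x=r_0/\tau+\omega$,

$$|\bar O_i(-\ell_i)-\bar O_i(-u)|\le x\min(|v|,|v|^{3/4}).$$

By (4), $\nu_i\lambda_ip(u/\ell_i)\ge\lambda\min(v^2,|v|)/C$. Maximizing the difference of these two bounds, separately over $|v|\le1$ and $|v|\ge1$, gives at most $q(x)$. Hence

$$\tilde X_i\ge\bar O_i(-\ell_i)-A_i(0)+\Delta-q(x).$$

In particular $\tilde X$ is integrable, and by (2),

$$\mathbb E\varphi(\tilde X)\le\mathbb E\varphi\big((\bar O_i(-\ell_i)-A_i(0))_i\big)+K\,\mathbb E(q(x)-\Delta)^+.$$

Next we bound the cost of averaging. By convexity, the first term on the right is at most the average over $s\in[0,\tau]$ of

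$$\mathbb E\varphi\big((O_i(-\ell_i-s)-A_i(0))_i\big).$$

The increment $W_A(0,\tau-s)$ is centered and independent of the past. By Jensen's inequality, replacing $A_i(0)$ by $A_i(\tau-s)$ cannot decrease this expectation. By stationarity, the result equals

$$\mathbb E\varphi\big((y_i-A_i(-\ell_i-\tau,0))_i\big).$$

Since $\mathbb EY_i(0)=\mathbb Ey_i+\Delta$, the claim follows from Lemma 4.4. ∎

*Proof of Lemma 4.6.* Here $K\le CH$. Take a feasible $y$ with value at most $V(u)+H/r$, and let $B$ attain the minimum defining $\varphi$. Then

$$y_i+a_i\cdot B\ge A_i(-u_i,0)\qquad\text{for all }i.\tag{8}$$

Put $\bar u=\max_iu_i$. Conditioning on the demand increments in $[-\bar u,0]$ preserves feasibility, (8) and the expected costs. We may therefore assume that $y$ and $B$ depend only on these increments.

The value is at least $b\cdot\mathbb EB$, so Lemma 3.5 gives $|\mathbb EB|\le C$. We take $r$ larger than this constant.

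Let $\mathcal B(t)=\mathbb E[B\mid\mathcal G_t]$ for $t\in[-\bar u,0]$. This is a nonnegative martingale that starts at $\mathbb EB$. It is continuous because the filtration is Brownian. Let $\varsigma$ be the first time at which $|\mathcal B|=r$, with $\varsigma=0$ if there is none. Doob's inequality gives $\mathbb P(\varsigma<0)\le C/r$. Define

$$y_i'=\begin{cases}y_i,&\varsigma\ge-u_i,\\-a_i\cdot\mathcal B(\varsigma),&\varsigma<-u_i,\end{cases}\qquad B'=\mathcal B(\varsigma)+\Theta\mathbf 1,\qquad\Theta=\max_i\max_{\varsigma\le s\le0}|A_i(s,0)|.$$

Each $y_i'$ is $\mathcal G_{-u_i}$-measurable. We check its properties in the two cases.

- On $\{\varsigma\ge-u_i\}$, conditioning (8) on $\mathcal G_{-u_i}$ gives $y_i\ge-a_i\cdot\mathcal B(-u_i)\ge-Mr$. Conditioning on $\mathcal G_\varsigma$ gives $y_i+a_i\cdot\mathcal B(\varsigma)\ge A_i(-u_i,\varsigma)$.
- On $\{\varsigma<-u_i\}$, conditioning (8) on $\mathcal G_\varsigma$ gives $\mathbb E[y_i\mid\mathcal G_\varsigma]\ge y_i'\ge-Mr$. Moreover, $y_i'+a_i\cdot B'\ge\Theta$.

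Thus $(y',B')$ satisfies (8), with $y_i'\ge-Mr$ and $\mathbb Ey_i'\le\mathbb Ey_i$. The strong Markov property gives $\mathbb E\Theta\le C\,\mathbb P(\varsigma<0)$. By optional stopping, the value therefore increases by at most $CH/r$.

Finally, replace $y_i'$ by $\min(y_i',r)$ and add $\max_i(A_i(-u_i,0)-r)^+\mathbf 1$ to $B'$. This preserves (8) and costs at most $CH/r$ more. ∎

*Proof of Theorem 4.1.* Here $g\le C$, so Lemma 4.2 gives the lower bound.

For the upper bound, put $r=1/\tau=L^{1/10}$ and $\Delta=0$. Take $y$ from Lemma 4.6 with $u=\ell+\tau\mathbf 1$. By Lemma 3.5,

$$V(\ell+\tau\mathbf 1)\le\sqrt{1+M\tau}\;V(\ell)\le V(\ell)+CH\tau\sqrt{1+g}.\tag{9}$$

Hence $v_y\le V(\ell)+CHL^{-1/10}$.

Condition (6) holds with $r_0=2Mr$. The tail of $\omega$ gives $\mathbb E\omega^4\le C\tau^{-3}$, so $x=r_0/\tau+\omega$ satisfies $\mathbb Ex^4\le CL^{4/5}$. It follows that

$$\mathbb Eq(x)\le C(L^{2/5-1/2}+L^{4/5-3/2})\le CL^{-1/10}.$$

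Lemma 4.5 completes the proof. ∎

### A.3. Proofs of Section 5.1

*Proof of Lemma 5.1.* By induction, $G_i$ is convex, with slope tending to $h_i>0$ at $+\infty$ and to $h_1+\dots+h_i-K<0$ at $-\infty$. Thus $S_i$ exists, and $\bar G_i(x)=\min_{y\le x}G_i(y)$.

Given a feasible $y$, put $\tilde y_i=\min_{j\ge i}[y_j-W_A(-u_j,-u_i)]$. This is feasible and $\tilde y_i\le y_i$. The backlog under $y$ is $(W_A(-u_1,0)-\tilde y_1)^+$. The objective is therefore at least

$$\mathbb EG_1(\tilde y_1)+\sum_{j>1}h_j\,\mathbb E\tilde y_j.$$

Since $\tilde y_i\le\tilde y_{i+1}-W_A(-u_{i+1},-u_i)$, we have

$$\mathbb EG_i(\tilde y_i)+h_{i+1}\mathbb E\tilde y_{i+1}\ge\mathbb EG_{i+1}(\tilde y_{i+1}).$$

Iterating shows that the objective is at least $G_N(S_N)$. For the stated solution, every step is an equality. ∎

*Proof of Theorem 5.2.* The first inequality is Lemma 4.2. The targets are those of (5) for the solution in Lemma 5.1, for which

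$$O_i(t)=\min_{j\ge i}\big[S_j+W_A(t-\ell_j+\ell_i)\big].$$

Thus (6) holds with $r_0=0$. By (9), $v_y\le V(\ell)+CH\Gamma^{3/4}L^{-1/4}$.

Put $s_0=C_2\Gamma/\tau$. Since $\tau\ge L^{-1/4}$, a large enough $C_2=C_2(M)$ gives

$$\mathbb P(\omega^2>s_0)\le Ce^{-2\Gamma}.$$

Since $\Gamma\le L$, we have $q(\sqrt{s_0})\le C\Gamma^{3/4}L^{-1/4}\le\Delta$ when $C_1$ is large. The tail of $\omega$ also gives

$$\mathbb Eq(\omega)^2\le C(\tau^{-3}L^{-1}+\tau^{-5}L^{-3})\le C.$$

By the Cauchy–Schwarz inequality,

$$K\,\mathbb E(q(\omega)-\Delta)^+\le CKe^{-\Gamma}=CH/L.$$

Finally, $\Gamma/\lambda\le\Gamma^{3/4}L^{-1/4}$. Apply Lemma 4.5. ∎

### A.4. Proofs of Section 5.2

Measure time in units of $\ell$ and stock in units of $\sigma_A\sqrt\ell$. This reduces the problem to $c=h=\sigma_A=1$, with $\sigma$ replaced by $\sigma/\sigma_A$ and costs divided by $\sigma_A\sqrt{ch}$. Put

$$\kappa=\frac{\sigma\lambda}4,\qquad\rho=\sqrt{\eta\kappa},\qquad\epsilon=\frac\rho\kappa=\frac\eta\rho.$$

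Then $\rho\asymp\lambda^{1/2}$ and $\epsilon\asymp\lambda^{-1/2}$. We must show that

$$F^*/N=\sigma\lambda+\eta+\epsilon/2+o(\epsilon).$$

In this subsection and the next, constants may depend on all the fixed parameters.

*Proof of Theorem 5.3: upper bound.* Let $Z(t)=\int_{-\infty}^te^{-\rho(t-s)}dW_A(s)$, so that $Y_i=z-Z$. This is a stationary Ornstein–Uhlenbeck process with variance $1/(2\rho)$, and

$$W_A(t)-Z(t)=\int_0^\infty\rho e^{-\rho s}W_A(t-s)\,ds,\qquad\frac d{dt}(W_A-Z)=\rho Z.\tag{10}$$

Lemma 4.4 therefore gives

$$F(\pi_Y)/N\le\sigma\lambda+z+\gamma^{-1}\,\mathbb E\big(W_A(-1,0)+Z(-1)+\mathcal R-z\big)^++o(\epsilon),\tag{11}$$

where

$$\mathcal R=\sup_{v\ge-1}\Big[\rho\int_{-1-v}^{-1}Z(s)\,ds-\sigma\lambda\,p(1+v)\Big].$$

Put $\delta=\lambda^{-5/8}$. We bound the expression in brackets on three ranges of $v$.

- For $|v|\le\delta$, we have $\sigma\lambda p(1+v)\ge\kappa(1-\delta)v^2/2$. The bracket is at most $\mathcal R_0=\rho^2Z_*^2/(2\kappa(1-\delta))$, where $Z_*=\sup_{|s+1|\le\delta}|Z(s)|$.
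- For $\delta<|v|\le1$, (4) bounds the bracket by $\int_{-2}^0(\rho|Z(s)|-\sigma\lambda\delta/18)^+ds$. This has mean $O(\lambda^{-3})$, because $\rho Z(s)$ is centered Gaussian with standard deviation of order $\lambda^{1/4}$, while $\lambda\delta=\lambda^{3/8}$.
- For $v>1$, (10), (7) and Jensen's inequality give $|\rho\int_{-1-v}^{-1}Z|\le\Omega v^{3/4}$ for a random variable $\Omega$ with $\mathbb E\Omega^4\le C$. By (4), the bracket is at most $C\Omega^4/\lambda^3$.

We may thus replace $\mathcal R$ by $\mathcal R_0$ in (11).

The law of $s\mapsto\sqrt\rho\,Z(s/\rho)$ does not depend on $\rho$, and $\rho\delta\to0$. By dominated convergence,

$$\mathbb E\mathcal R_0=(1+o(1))\frac\rho{4\kappa}=(1+o(1))\frac\epsilon4,\qquad\mathbb E\mathcal R_0^3=O(\epsilon^3).$$

Put $\zeta=W_A(-1,-1+\delta)+Z(-1)+\mathcal R_0$. Then

$$\mathbb E\zeta=(1+o(1))\frac\epsilon4,\qquad\mathbb E\zeta^2=\frac{1+o(1)}{2\rho},\qquad\mathbb E|\zeta|^3=O(\rho^{-3/2}).$$

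The increment $W_A(-1+\delta,0)$ is independent of $\zeta$ and has variance less than one. By Jensen's inequality, the expectation in (11) is at most $\mathbb E\Psi(z-\zeta)$, where $\Psi(x)=\mathbb E(\xi-x)^+$ for a standard normal $\xi$. Taylor's theorem gives

$$\Psi(z-\zeta)=\Psi(z)+\gamma\zeta+\tfrac12\phi(z)\zeta^2+O(|\zeta|^3).$$

Since $z+\Psi(z)/\gamma=\eta$, we conclude that

$$F(\pi_Y)/N\le\sigma\lambda+\eta+\frac\epsilon4+\frac\eta{4\rho}+o(\epsilon)=\sigma\lambda+\eta+\frac\epsilon2+o(\epsilon).\qquad∎$$

*Proof of Theorem 5.3: lower bound.* Fix any policy. Let $\bar X$ and $\bar\beta$ be the averages of $X_i$ and $\beta_i$ over the components. Let $B=\max_i(-X_i)^+$, so that $\varphi(X)=NB/\gamma$. We apply (1) over windows whose length reacts to demand.

*Step 1: random windows.* Now put $\delta=\lambda^{-7/8}$. For $s_0\in[0,\delta)$ and integer $k$, let

$$s_k=s_0+k\delta,\qquad D_k=W_A(s_k,s_{k+1}),\qquad\xi_k=D_k\,1\{|D_k|\le\sqrt\delta\log\lambda\}.$$

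Define

$$v_k=\epsilon\sum_{j<k}(1-\rho\delta)^{k-1-j}\xi_j,\qquad m_k=1-\rho v_k,\qquad n_k=m_k+\frac{\epsilon\xi_k}\delta.$$

Both $\rho|v_k|$ and $\epsilon|\xi_k|/\delta$ are at most $\epsilon\log\lambda/\sqrt\delta=o(1)$. Thus $m_k$ and $n_k$ are uniformly close to one. Moreover, $m_k$ is $\mathcal F_{s_k}$-measurable and $\mathbb E[n_k\mid\mathcal F_{s_k}]=m_k$. We also have $\mathbb Ev_k=0$ and

$$\mathbb Ev_k^2=(1+o(1))\frac{\epsilon^2}{2\rho}\asymp\lambda^{-3/2}\gg\delta^2.\tag{12}$$

Put $\ell_0=1-\frac\delta2\mathbb E[n_k^2/m_k]$ and $T_k=s_k+\ell_0+v_k$. Then $T_{k+1}-T_k=\delta n_k>0$, so the intervals $[T_k,T_{k+1})$ are disjoint.

For $\alpha\in[0,1)$, let $t=T_k+\alpha\delta n_k$ and $u=t-s_k$. These are $\mathcal G_{s_{k+1}}$-measurable, and $u=1+v_k+O(\delta)$ uniformly. Define

$$\mathbb E^*[\,\cdot\,]=\int_0^1\mathbb E\Big[\frac{n_k}{m_k}\,\cdot\,\Big]\,d\alpha.$$

This is an expectation under a probability measure that agrees with $\mathbb P$ on $\mathcal F_{s_k}$. The choice of $\ell_0$ ensures that $\mathbb E^*u=1$ exactly.

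*Step 2: the backlog in one window.* Let $J$ maximize $W_i(s_k,t)$ over $i$, and put

$$\theta=1\big\{W_A(s_{k+1},t)>\sqrt{u-\delta}\;\Phi^{-1}(1-\gamma/m_k)\big\}.$$

By (1),

$$B(t)\ge\theta\big[W_A(s_k,t)+W_J(s_k,t)-\beta_Ju-X_J(s_k)\big].$$

Given $\mathcal F_{s_k}\vee\mathcal G$, the index $J$ is uniform and $W_J(s_k,t)$ has mean $\sigma\mu(N)\sqrt u$. Given $\mathcal F_{s_{k+1}}$, the variable $\theta$ has mean $\gamma/m_k$, and $\theta\,W_A(s_{k+1},t)$ has mean $(\gamma/m_k)\sqrt{u-\delta}\,f(m_k)$, where

$$f(m)=\frac m\gamma\,\phi\big(\Phi^{-1}(1-\gamma/m)\big).$$

Multiply the bound on $B(t)$ by $n_k/\gamma$, apply these two conditionings in turn, and integrate over $\alpha$. Using $\mathbb E^*u=1$, we get

$$\frac1{\gamma\delta}\mathbb E\int_{T_k}^{T_{k+1}}B(t)\,dt+\mathbb E\bar X(s_k)+\bar\beta\ \ge\ \mathbb E^*D_k+\sigma\mu(N)\,\mathbb E^*\sqrt u+\mathbb E^*\big[\sqrt{u-\delta}\,f(m_k)\big].\tag{13}$$

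The right side does not depend on the policy, on $k$, or on $s_0$.

*Step 3: the three terms.* First,

$$\mathbb E^*D_k=\frac\epsilon\delta\,\mathbb E[\xi_kD_k]\,\mathbb E[1/m_k]=\epsilon+o(\epsilon).$$

Second, Taylor's theorem, $\mathbb E^*u=1$ and (12) give $\mathbb E^*\sqrt u=1-(1+o(1))\epsilon^2/(16\rho)$. By (3), $\sigma\mu(N)=4\kappa+o(\epsilon)$. Hence

$$\sigma\mu(N)\,\mathbb E^*\sqrt u=\sigma\lambda-\epsilon/4+o(\epsilon).$$

Third, $\mathbb E^*|\sqrt{u-\delta}-1|=O(\lambda^{-3/4})=o(\epsilon)$. Direct differentiation gives $f(1)=\eta$ and $f''(1)=-1/\eta$. Since $\mathbb Em_k=1$, it follows that

$$\mathbb E^*\big[\sqrt{u-\delta}\,f(m_k)\big]=\eta-\frac{\rho^2\,\mathbb Ev_k^2}{2\eta}+o(\epsilon)=\eta-\epsilon/4+o(\epsilon).$$

The right side of (13) is therefore $\sigma\lambda+\eta+\epsilon/2+o(\epsilon)$.

*Step 4: summation.* Given $T$, let $n=\lfloor(T-3)/\delta\rfloor$, so that $[T_0,T_n]\subset[0,T]$. Multiply (13) by $\delta$, sum over $0\le k<n$, and average over $s_0\in[0,\delta)$. This yields

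$$\frac1\gamma\int_0^T\mathbb EB(t)\,dt+\int_0^{n\delta}\mathbb E\bar X(t)\,dt\ge n\delta\Big(\sigma\lambda+\eta+\frac\epsilon2+o(\epsilon)-\bar\beta\Big).$$

Lemma A.1 gives the lower bound on $F(\pi)/N$, uniformly over policies. ∎

### A.5. Proofs of Section 6

*Proof of Proposition 6.1.* Let class $k$ have $N_k$ components, capacity $\beta_k$ and constant level $I_k$; the last two are now free parameters. We may restrict attention to policies with cost at most $F^*+N$.

Here $\lambda_i=\lambda+O(1/\lambda)$ and $\mu(N_k)=\lambda+o(1)$. By Theorem 5.2,

$$F^*=\sum_kN_kh_k\nu_k\lambda+V(\ell)+o(N),\qquad V(\ell)=O(N).$$

Apply Theorem 3.6 with the classes as groups, using lead time $4\ell_k$ for class $k$ and $\ell_j$ for every other class $j$. This gives

$$F(\pi)\ge F^*+N_kh_k(\nu_k\lambda-3\ell_k\beta_k)-O(N).$$

Hence $\beta_k\ge\lambda/C$. For $i$ in class $k$, it follows that

$$\mathbb EX_i(0)=I_k-\frac{\sigma_k^2+\sigma_A^2}{2\beta_k}=I_k-O(1/\lambda).$$

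Also, simultaneously for all $u\ge0$,

$$-X_i(0)\ge W_i(-u,0)+W_A(-u,0)-\beta_ku-I_k.\tag{14}$$

For part 1, use (14) with $u=\ell_k$ and apply Jensen's inequality conditionally on $\mathcal G$. With the constants $y_k=I_k+\beta_k\ell_k-\nu_k\mu(N_k)$, we obtain

$$F(\pi)\ge\sum_kN_kh_k\nu_k\lambda+\Big[\sum_kN_kh_ky_k+K\,\mathbb E\max_k\big(W_A(-\ell_k,0)-y_k\big)^+\Big]-o(N).$$

The bracket is $N$ times a continuous function of $y$ that does not depend on $N$. By (2), this function tends to infinity with $|y|$, so it has a minimizer $y^*$.

Suppose that $\ell_1<\ell_2$, and replace $y_1^*$ by $\min\big(y_1^*,\,y_2^*-W_A(-\ell_2,-\ell_1)\big)$. The result is feasible for $V(\ell)$ and leaves the maximum unchanged. It lowers the mean of the first coordinate by a positive constant, because $\sigma_A>0$. The bracket therefore exceeds $V(\ell)$ by at least $N/C$, which proves part 1.

For part 2, use the units of Section A.4 and put $\delta=(4\sigma\lambda)^{-2/3}$. Take $u=1+\delta$ if $W_A(-1-\delta,-1+\delta)>0$, and $u=1-\delta$ otherwise. Then

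$$\mathbb Eu=1,\qquad\mathbb E\sqrt u\ge1-\delta^2,\qquad\mathbb EW_A(-u,-1+\delta)=\sqrt{\delta/\pi}.$$

Apply (14) to the line that maximizes $W_i(-u,0)$, on the event $\{W_A(-1+\delta,0)>z\sqrt{1-\delta}\}$. This event has probability $\gamma$ and is independent of $u$, of the earlier demand, and of the $W_i$. We obtain

$$F(\pi)/N\ge\sigma\mu(N)(1-\delta^2)+\sqrt{\delta/\pi}+\eta\sqrt{1-\delta}-O(1/\lambda).$$

Since $\sigma\lambda\delta^2=\sqrt\delta/4$ and $\pi^{-1/2}>1/4$, the right side is at least $\sigma\lambda+\eta+\lambda^{-1/3}/C$ for large $N$. By Theorem 5.3, $F^*/N=\sigma\lambda+\eta+O(\lambda^{-1/2})$. Part 2 follows. ∎
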